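\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\wPhi}{\widehat{\Phi}}
\newcommand{\wP}{\widehat{P}}

\begin{document}

\title{A short proof of the duality and Floquet-type formulae
for Riccati matrix difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Moral and Horton established a duality formula for discrete time Riccati
semigroups. They used it to obtain a Floquet-type representation of the
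products of closed-loop matrices, with a correction factor that is bounded
uniformly in time and in the initial condition. We derive both theorems from
one matrix identity, which is checked by expanding its two sides. The
correction factor is written as a quotient of two matrices built on the dual
flow started at zero, and its invertibility and uniform bound are read off from
this quotient. The proof needs no matrix inversion lemma, no Lyapunov equation
and no spectral test. It allows singular coefficients and gives the original
constant. It also yields the duality formula for semi-definite matrices and the
Floquet-type identity at every time horizon.

\medskip
\noindent\emph{Keywords}: Riccati matrix difference equations, semigroup
duality formula, Floquet-type representation, Gramian matrix, observability.

\medskip
\noindent\emph{Mathematics Subject Classification}: Primary: 15A24;
Secondary: 15B48, 93B07, 93C55.
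\end{abstract}

\section{Introduction}

The error covariance of a Kalman filter and the optimal cost of a
linear-quadratic regulator both evolve according to a Riccati matrix difference
equation. The stability of such an equation is governed by the products of the
closed-loop matrices along its solutions. Background can be found in the
book~\cite{LR} and the survey~\cite{Poloni}.

This note gives a short proof of the two main theorems of Del Moral and
Horton~\cite{DH} on these products. The first is a duality formula between a
Riccati semigroup and its dual (Theorem~\ref{theo-dual} below). The second
writes the $n$-step product as the $n$-th power of a fixed matrix times a
uniformly bounded factor (Theorem~\ref{theo-floquet}). It is the discrete time
counterpart of a theorem of Bishop and Del Moral~\cite{BD}.

In~\cite{DH}, the duality formula comes from a Sherman-Morrison-Woodbury
expansion followed by the cancellation of an invertible initial condition. The
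Floquet-type theorem then requires three further arguments. A closed-loop
Gramian is bounded above by means of a Lyapunov equation. It is bounded below
by means of eigenvalue estimates and the Popov-Belevitch-Hautus test. Finally,
the product formula is obtained from two perturbation identities. The most
recent account known to us, by Del Moral, Nasri and
R\'emillard~\cite[Section~3.3]{DNR}, quotes both theorems from~\cite{DH} and
estimates the correction factor along the same lines.

We replace the Woodbury expansion and the perturbation identities by the single
relation~\eqref{exchange}. We then apply the duality formula to the dual flow
started at \emph{zero}, a point excluded by the positive definite formulation
in~\cite{DH}. This factorises the correction term, see~\eqref{factor}, and no
separate study of the closed-loop Gramian is needed.

The underlying algebra is classical, and we do not claim it as new. Riccati maps
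compose according to Redheffer's star product~\cite{Redheffer}, and expressing
a general solution through the solutions started at zero is a basic idea of the
scattering approach of Friedlander, Kailath and Ljung~\cite{FKL}. The same
composition law drives doubling algorithms; see~\cite{Poloni} and the semigroup
property proved by Lin and Chiang~\cite[Theorem~3.1]{LC}.
Remark~\ref{rem-star} describes the link. At a pair of fixed points,
\eqref{exchange} reduces to the similarity between the filtering and control
closed-loop matrices that is used in LQG balancing, for instance by Opmeer and
Curtain~\cite{OC}. The case $n=1$, $S>0$ of~\eqref{factor} appears
in~\cite[Section~3.3]{DNR}, where the product formula is also related to earlier
work of Orfanidis. The attributions to~\cite{FKL,OC,Redheffer} are made from
memory, and no proof below depends on them. Our contribution is the direct
route from~\eqref{exchange} to the full statements of~\cite{DH}, including the
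uniform bound.

The remainder of this section fixes the notation and states the two theorems.
Section~\ref{sec-prelim} contains two elementary lemmas. The duality formula is
proved in section~\ref{sec-dual}, the bounds on the dual flow in
section~\ref{sec-unif}, and the Floquet-type representation in
section~\ref{sec-floquet}.

\subsection{Riccati matrix difference equations}

We keep the notation of~\cite{DH}. Let $\Ma_r$ be the set of real
$(r\times r)$-matrices, and let $\Sa_r^0$ and $\Sa_r^+$ be the subsets of
symmetric positive semi-definite and positive definite matrices. A prime
denotes transposition, $\leq$ is the L\"owner order and $\Vert\cdot\Vert$ is the
spectral norm. Recall that this norm is non-decreasing on $\Sa_r^0$ and that
inversion reverses the order on $\Sa_r^+$.

Fix $A\in\Ma_r$ and $R,S\in\Sa_r^0$, any of which may be singular. The Riccati
map and its dual are defined on $\Sa_r^0$ by
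\[
\Phi(P):=A(I+PS)^{-1}PA'+R
\quad\text{and}\quad
\wPhi(Q):=A'(I+QR)^{-1}QA+S.
\]
Their $n$-th iterates are written $\Phi_n$ and $\wPhi_n$, with $\Phi_0$ and
$\wPhi_0$ the identity map. The substitution $(A,R,S)\mapsto(A',S,R)$ exchanges
the two semigroups.

As in~\cite{DH}, the pair $(A,R^{1/2})$ is assumed controllable and the pair
$(A,S^{1/2})$ observable. Equivalently,
\begin{equation}\label{rank}
\bigcap_{0\leq k<r}\ker\big(R(A')^k\big)=\{0\}
\quad\text{and}\quad
\bigcap_{0\leq k<r}\ker\big(SA^k\big)=\{0\}.
\end{equation}
Under these conditions, $\Phi$ and $\wPhi$ each have exactly one fixed point in
$\Sa_r^+$, denoted by $P_\infty$ and $\wP_\infty$ respectively. This textbook
fact~\cite{LR} is part of the setting of~\cite{DH}. It is the only result on
Riccati equations that we use, and Remark~\ref{rem-fixed} gives a proof of it.

\subsection{Riccati matrix products and Gramians}

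For $P,Q\in\Sa_r^0$ we set
\[
\Ea(P):=A(I+PS)^{-1},\qquad
\Fa(P):=S(I+PS)^{-1},\qquad
\Ha(P,Q):=Q(I+PQ)^{-1}.
\]
When $Q>0$ we have $\Ha(P,Q)=(P+Q^{-1})^{-1}$, so $\Ha$ extends the map defined
on $\Sa_r^+\times\Sa_r^+$ in~\cite{DH}. The directed products $\Ea_n$ and the
Gramians $\Ga_n$ are given by $\Ea_0(P):=I$, $\Ga_0(P):=0$ and
\begin{equation}\label{rec}
\begin{aligned}
\Ea_{n+1}(P)&:=\Ea_n(\Phi(P))\,\Ea(P),\\
\Ga_{n+1}(P)&:=\Fa(P)+\Ea(P)'\,\Ga_n(\Phi(P))\,\Ea(P).
\end{aligned}
\end{equation}
At the fixed point, with $E:=\Ea(P_\infty)$ and $F:=\Fa(P_\infty)$, they become
\[
\Ea_n(P_\infty)=E^n
\quad\text{and}\quad
G_n:=\Ga_n(P_\infty)=\sum_{0\leq k<n}(E^k)'FE^k.
\]
Finally, we put
\[
\La_n(P):=I+(P-P_\infty)\,G_n.
\]

\subsection{Statement of the main results}

\begin{theo}[Duality formula]\label{theo-dual}
For all $P,Q\in\Sa_r^0$ and $n\geq 0$,
\begin{equation}\label{dual}
\Ha\big(P,\wPhi_n(Q)\big)
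=\Ea_n(P)'\,\Ha\big(\Phi_n(P),Q\big)\,\Ea_n(P)+\Ga_n(P).
\end{equation}
This identity does not require~\eqref{rank}.
\end{theo}

If~\eqref{rank} holds and $P,Q>0$, then all the arguments of $\Ha$
in~\eqref{dual} are positive definite, by Lemma~\ref{lem-pos}. This case is
Theorem~1.1 of~\cite{DH}.

\begin{theo}[Floquet-type representation]\label{theo-floquet}
For all $P\in\Sa_r^0$ and $n\geq 0$, the matrix $\La_n(P)$ is invertible and
\begin{equation}\label{floquet}
\Ea_n(P)=E^n\,\La_n(P)^{-1}.
\end{equation}
Moreover, $G_r$ is positive definite and
\begin{equation}\label{bound}
\sup_{P\in\Sa_r^0}\,\sup_{n\geq r}\Vert\La_n(P)^{-1}\Vert
\leq\Vert G_r^{-1}\Vert\,\Vert\wP_\infty\Vert<\infty.
\end{equation}
\end{theo}

Restricted to $n\geq r$, this is Theorem~1.3 of~\cite{DH}, together with the
explicit constant of their Lemma~5.1.

\section{Some preliminary results}\label{sec-prelim}

We first check that the maps above are well defined. Let $P,Q\in\Sa_r^0$. If
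$(I+PQ)x=0$, then $x'(Q+QPQ)x=0$, so $Qx=0$ and hence $x=0$. Thus $I+PQ$ is
invertible. From $(I+QP)Q=Q(I+PQ)$ we get
\begin{equation}\label{push}
\Ha(P,Q)=(I+QP)^{-1}Q
\quad\text{and}\quad
(I+PQ)'\,\Ha(P,Q)\,(I+PQ)=Q+QPQ.
\end{equation}
Therefore $\Ha(P,Q)$ has the same kernel as $Q$ and belongs to $\Sa_r^0$. It
follows that
\[
\Fa(P)=\Ha(P,S),\qquad
\Phi(P)=R+A\,\Ha(S,P)A',\qquad
\wPhi(Q)=S+A'\,\Ha(R,Q)A
\]
also belong to $\Sa_r^0$.

Both theorems rest on the next lemma.

\begin{lem}\label{lem-exchange}
For all $P,Q\in\Sa_r^0$,
\begin{equation}\label{exchange}
\Ea(P)\,\big(I+P\,\wPhi(Q)\big)=\big(I+\Phi(P)\,Q\big)\,K_Q,
\quad\text{where}\quad K_Q:=(I+RQ)^{-1}A.
\end{equation}
\end{lem}

\begin{proof}
Substitute $\wPhi(Q)=S+A'QK_Q$ on the left and $\Phi(P)=R+\Ea(P)PA'$ on the
right. Since $\Ea(P)(I+PS)=A=(I+RQ)K_Q$, both sides equal $A+\Ea(P)PA'QK_Q$.
\end{proof}

\begin{lem}\label{lem-pos}
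Assume~\eqref{rank} and let $Q\in\Sa_r^0$. If $n\geq r$ or $Q>0$, then
$\wPhi_n(Q)>0$ and $\Phi_n(Q)>0$.
\end{lem}

\begin{proof}
Both terms of $\wPhi(Q)=S+A'\Ha(R,Q)A$ are positive semi-definite, so
$\wPhi(Q)x=0$ forces $Sx=0$ and $QAx=0$. By iteration,
\begin{equation}\label{kernel}
\wPhi_n(Q)x=0\quad\Longrightarrow\quad
SA^kx=0\ \text{ for }0\leq k<n,\quad\text{and}\quad QA^nx=0.
\end{equation}
Under either hypothesis, this gives $SA^kx=0$ for all $k<r$, whence $x=0$. The
assertion on $\Phi_n$ follows on replacing $(A,R,S)$ by $(A',S,R)$.
\end{proof}

\section{Duality-type formulae}\label{sec-dual}

\begin{proof}[Proof of Theorem~\ref{theo-dual}]
Put $N:=I+P\,\wPhi(Q)$, so that
\[
(I+SP)\,\wPhi(Q)-SN=\wPhi(Q)-S=A'QK_Q.
\]
Multiply by $(I+SP)^{-1}$ on the left and by $N^{-1}$ on the right. We have
$(I+SP)^{-1}S=\Fa(P)$ by~\eqref{push}, and
$K_QN^{-1}=(I+\Phi(P)Q)^{-1}\Ea(P)$ by~\eqref{exchange}. Hence
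\begin{equation}\label{dual-1}
\Ha\big(P,\wPhi(Q)\big)-\Fa(P)=\Ea(P)'\,\Ha\big(\Phi(P),Q\big)\,\Ea(P).
\end{equation}
Formula~\eqref{dual} is trivial for $n=0$. Suppose that it holds at rank $n$ for
all pairs. Applying~\eqref{dual-1} to $(P,\wPhi_n(Q))$, and then the induction
hypothesis to $(\Phi(P),Q)$, we obtain
\begin{align*}
\Ha\big(P,\wPhi_{n+1}(Q)\big)
&=\Fa(P)+\Ea(P)'\,\Ga_n(\Phi(P))\,\Ea(P)\\
&\quad+\Ea(P)'\,\Ea_n(\Phi(P))'\,\Ha\big(\Phi_{n+1}(P),Q\big)\,
\Ea_n(\Phi(P))\,\Ea(P).
\end{align*}
By~\eqref{rec}, this is~\eqref{dual} at rank $n+1$.
\end{proof}

\begin{rem}\label{rem-star}
The star product $(A_1,R_1,S_1)\star(A_2,R_2,S_2)$ mentioned in the introduction
is the triple
\[
\big(A_2DA_1,\ R_2+A_2DR_1A_2',\ S_1+A_1'S_2DA_1\big),
\quad\text{with}\quad D:=(I+R_1S_2)^{-1}.
\]
Identities~\eqref{exchange} and~\eqref{dual-1} say that the two bracketings of
$(I,P,0)\star(A,R,S)\star(I,0,Q)$ have the same first and third components.
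They are therefore instances of the associativity of $\star$, which we have not
assumed.
\end{rem}

\section{Uniform estimates}\label{sec-unif}

From now on we work with the dual flow started at zero,
\[
Z_n:=\wPhi_n(0).
\]
Since $\Ha(\,\cdot\,,0)=0$, the choice $Q=0$ in~\eqref{dual} gives the Gramians
in closed form:
\begin{equation}\label{gram}
\Ga_n(P)=Z_n(I+PZ_n)^{-1}.
\end{equation}

\begin{prop}\label{prop-Z}
For all $n\geq r$ we have $0<Z_r\leq Z_n\leq\wP_\infty$.
\end{prop}

\begin{proof}
The choice $P=0$ in~\eqref{dual} gives $\wPhi_n(Q)\geq\Ga_n(0)=Z_n$ for all
$Q\in\Sa_r^0$ and $n\geq0$. With $Q=Z_1$ this reads $Z_{n+1}\geq Z_n$, and with
$Q=\wP_\infty$ it reads $\wP_\infty\geq Z_n$. Lemma~\ref{lem-pos} gives $Z_r>0$.
\end{proof}

\section{Floquet-type formulae}\label{sec-floquet}

\begin{proof}[Proof of Theorem~\ref{theo-floquet}]
By~\eqref{gram} we have $G_n=Z_n(I+P_\infty Z_n)^{-1}$, and therefore
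\begin{equation}\label{factor}
\La_n(P)=I+(P-P_\infty)Z_n(I+P_\infty Z_n)^{-1}
=(I+PZ_n)(I+P_\infty Z_n)^{-1}.
\end{equation}
In particular, $\La_n(P)$ is invertible for every $n\geq0$.

Next, the matrix $\Ea_n(P)(I+PZ_n)$ does not depend on $P$. This is clear for
$n=0$. It passes from $n$ to $n+1$ because~\eqref{exchange}, applied with
$Q=Z_n$, gives
\[
\Ea_{n+1}(P)\,(I+PZ_{n+1})
=\big[\Ea_n(\Phi(P))\,(I+\Phi(P)Z_n)\big]\,K_{Z_n}.
\]
By~\eqref{factor}, the product $\Ea_n(P)\La_n(P)$ does not depend on $P$ either.
Its value at $P=P_\infty$ is $E^n$, which proves~\eqref{floquet}.

Finally, let $n\geq r$. Then $Z_n>0$, and~\eqref{factor} can be written as
\[
\La_n(P)^{-1}=(P_\infty+Z_n^{-1})\,(P+Z_n^{-1})^{-1}.
\]
Proposition~\ref{prop-Z} bounds the two factors:
\[
0<P_\infty+Z_n^{-1}\leq P_\infty+Z_r^{-1}=G_r^{-1}
\quad\text{and}\quad
0<(P+Z_n^{-1})^{-1}\leq Z_n\leq\wP_\infty.
\]
Taking norms gives~\eqref{bound}.
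\end{proof}

Both theorems are now proved. We close with two complements.

\begin{rem}
Unlike~\eqref{floquet}, the bound~\eqref{bound} does need a restriction on $n$.
Suppose that $Z_n$ is singular and non-zero, as happens for $n=1$ whenever $S$
is singular. Choose $u,w\in\RR^r$ with $u'Z_nu=1$, $Z_nw=0$ and $w\neq0$, and
set $v:=u+tw$ and $P:=vv'$. Then $v'Z_nu=v'Z_nv=1$, so
$(I+PZ_n)^{-1}u=u-v/2$. This vector is unbounded as $t\to\infty$, and
\eqref{factor} shows that $\sup_{P}\Vert\La_n(P)^{-1}\Vert=\infty$.
\end{rem}

\begin{rem}\label{rem-fixed}
The existence and uniqueness of the fixed points can also be recovered from the
duality formula. There is no circularity, since no fixed point was used in
proving Theorem~\ref{theo-dual}, Lemma~\ref{lem-pos}, formula~\eqref{gram} or
the monotonicity of $Z_n$.

For $n\geq r$, formula~\eqref{dual} at rank $r$ with $(P,Q)=(0,Z_n)$ gives
\[
Z_{n+r}=Z_r+\Ea_r(0)'\big(\Phi_r(0)+Z_n^{-1}\big)^{-1}\Ea_r(0)
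\leq Z_r+\Ea_r(0)'\,\Phi_r(0)^{-1}\,\Ea_r(0),
\]
where the inverses exist by Lemma~\ref{lem-pos}. The sequence $Z_n$ is thus
non-decreasing and bounded. By continuity, its limit is a fixed point of
$\wPhi$, and it dominates $Z_r>0$. Symmetrically, $\Phi$ has a fixed point
$P_\infty>0$.

Define $E$ and $G_n$ from this fixed point. By~\eqref{gram}, $G_r>0$ and $G_n$
converges. Hence $(E^n)'G_rE^n=G_{n+r}-G_n$ tends to $0$, and so does $E^n$.
Now let $Q>0$ be any fixed point of $\wPhi$. Letting $n\to\infty$
in~\eqref{dual} with $P=P_\infty$ yields $(P_\infty+Q^{-1})^{-1}=\lim_nG_n$,
which determines $Q$. Uniqueness for $\Phi$ follows by symmetry.
\end{rem}

\end{document}
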